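# Factorial Space Is Necessary and Sufficient to Simulate Graph Property Testers in Random-Order Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monemizadeh, Muthukrishnan, Peng and Sohler proved that constant-query testable properties of bounded-degree graphs can be tested with constant space in one pass over a random-order edge stream. Their space bound is triply exponential in the number $q$ of queries. We reduce it to $q^{O(q)}$ words. We obtain the same bound for two-sided-error random-neighbor testers on graphs of unbounded degree, where only one-sided testers could previously be simulated. We also prove that $q^{\Omega(q)}$ words are necessary, even at maximum degree two. In particular, estimating the number of connected components to within $\varepsilon n$ takes $(1/\varepsilon)^{\Theta(1/\varepsilon)}\log n$ bits for every small fixed $\varepsilon$.

## 1. Introduction

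The input is a simple graph $G=([n],E)$ whose $m$ edges arrive once each, in uniformly random order. The algorithm knows $n$ but not $m$. Its space is the memory it retains between edges, and a word has $\lceil\log_2 n\rceil$ bits. Testers may be non-uniform, so we do not restrict computation or randomness within a step. The letter $C$ denotes absolute constants, which may change between occurrences.

A tester accepts graphs with a given property, and rejects graphs $\varepsilon$-far from it, with probability at least $2/3$. Under a degree bound $d$, "$\varepsilon$-far" means that more than $\varepsilon dn$ edge changes are needed. Our upper bounds do not depend on the notion of distance.

### Previous results

- Monemizadeh, Muthukrishnan, Peng and Sohler [MMPS17] simulate every $q$-query adjacency-list tester for bounded-degree graphs. Their space is exponential in the number of types of neighborhoods of radius $\Theta(q)$. For fixed $d\ge3$ this is triply exponential in $q$.
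- Peng and Sohler [PS18] asked for an extension to graphs of bounded average degree. Czumaj, Fichtenberger, Peng and Sohler [CFPS20] simulated *one-sided-error* testers for general graphs in the random-neighbor model, with or without random edge queries. They note that their techniques fail for two-sided error.
- Kallaugher, Kapralov and Price [KKP22] sample $k$-step random walks, and estimate the average return probability to within $\delta$, with $(1/\delta)^{O(k)}2^{O(k^2)}$ words.
- Chiplunkar, Kallaugher, Kapralov and Price [CKKP22] estimate the number of components to within $\varepsilon n$ with $(1/\varepsilon)^{O(1/\varepsilon)}$ words. They prove a factorial lower bound for *finding* a component when edges arrive in *correlated pairs*.
- For estimation in uniformly random order, Assadi and Sundaresan [AS23] proved a lower bound of $2^{\Omega(1/\varepsilon)}$ bits. For components, their bound has $\varepsilon$ of order $1/\log n$. Voronova [V26] extended it to quantum memory.

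### New results

An **exploration algorithm** makes adaptive queries of three kinds, and then accepts or rejects.

1. A *vertex query* returns a uniformly random vertex.
2. An *edge query* returns a uniformly random edge.
3. A *neighbor query* specifies a discovered vertex $v$ and a set $X$ of previously returned edges at $v$. It returns a uniformly random edge at $v$ outside $X$.

A query with no possible answer returns $\bot$. A vertex is *discovered* once it occurs in an answer. Taking $X=\emptyset$ gives the random-neighbor oracle.

**Theorem 1.** Let $A$ be a $q$-query exploration algorithm, let $0<\delta<1$, and put $T=(Cq)^q/\delta^2$. There is a one-pass random-order algorithm that, on every graph $G$, estimates $\Pr[A\text{ accepts }G]$ to within $\delta$ with probability at least $2/3$. It uses $O(T)$ words if $n\ge T$, and $O(T^2)$ words for every $n$.

For example, the average $k$-step return probability can be estimated with $(Ck)^k/\delta^2$ words when $n$ is large.

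**Corollary 2.** Let $q\ge2$.

(a) Every property of general graphs that is testable with $q$ random-neighbor and random-edge queries, with two-sided error, is testable in one random-order pass with $q^{O(q)}$ words. If the tester has one-sided error, so does the streaming algorithm.

(b) Every property of graphs of maximum degree $d$ that is testable with $q$ adjacency-list queries is testable in one random-order pass with $(dq)^{O(dq)}$ words.

**Theorem 3.** Let $\ell\ge11$, $n\ge C^\ell$ and $L=\lfloor n/(200\ell)\rfloor$. Suppose a one-pass random-order algorithm distinguishes, with probability at least $2/3$, between $n$-vertex graphs that are

- disjoint unions of paths, and
- disjoint unions of paths and exactly $L$ cycles, each of length $\ell$.

Then it uses at least $\min\{(\ell/C)^\ell\log n,\ n^{1/4}\}$ bits. This holds even when all inputs have the same, known, number of edges.

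**Corollary 4.** The following hold for all large fixed $q$, all small fixed $\varepsilon$, and all sufficiently large $n$, already at maximum degree two.

(a) The task in Theorem 1 with $\delta=10^{-3}$ can require $(q/C)^q$ words.

(b) For some property and proximity parameter, there is a one-sided $q$-query adjacency-list tester, but streaming testers need $q^{\Omega(q)}$ words.

(c) Testing cycle-freeness, testing bipartiteness, and estimating the number of components to within $\varepsilon n$ each need $(1/\varepsilon)^{\Omega(1/\varepsilon)}$ words.

Thus the dependence on $q$ in Theorem 1 is optimal up to the value of $C$. For components, part (c) matches the algorithm of [CKKP22]. We do not simulate exact degree queries or vertex-pair queries on unbounded-degree graphs, and we do not claim that the dependence on $d$ is optimal.

### Methods and credit

Following [KKP22], the simulation gives each query a window of the stream and guesses which answers repeat earlier ones. The new ingredient is a signed product that corrects exactly for missed edges. It plays the role of the triangular inversion in [MMPS17]. We bound its moments by comparison with a run of $A$ on a random half of $G$.

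The lower bound uses a two-sheeted cycle gadget and a hybrid argument, as in work on gap cycle counting [VY11, AS23]. From [CKKP22] it takes the notion of a seed and the use of biases conditioned on two memory states. A Möbius expansion turns the decision problem into one about signs that are each read only once. An exponential-moment argument then supplies the factor $\log n$.

## 2. The simulation

### 2.1 No edge is returned often

**Lemma 5.** On a graph with $m'$ edges, $A$ receives any given edge $e$ as an answer with probability at most $C^q(1/n+1/m')$.

*Proof.* Edge queries contribute at most $q/m'$. Suppose a neighbor query returns $e$. Trace back how the queried vertex was first discovered. This gives a walk $v_0,\dots,v_k$ with last edge $e$ and with $v_0,\dots,v_{k-1}$ distinct, and query indices $i_0<\dots<i_k$, such that:

- query $i_0$ is a vertex or edge query that discovers $v_0$;
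- for $j\ge1$, query $i_j$ is a neighbor query at $v_{j-1}$ that excludes some number $u_j$ of edges and returns $v_{j-1}v_j$.

Every returned edge has two endpoints, so $\sum_j u_j\le2q$. There are therefore at most $2^q2^{3q}$ choices of the indices and the numbers $u_j$.

Fix these choices and the walk. Since $D/(D-u)\le u+1\le2^u$ for integers $D>u\ge 0$, the probability of the event above is at most
$$
\Big(\frac1n+\frac{\deg v_0}{m'}\Big)\prod_{j=1}^k\frac1{\deg v_{j-1}-u_j}
\le4^q\Big(\frac1n+\frac1{m'}\Big)\deg v_0\prod_{j=1}^k\frac1{\deg v_{j-1}}.
$$
The degree measure is stationary for the simple random walk. Hence $\deg v_0\prod_j(\deg v_{j-1})^{-1}$ sums to $2$ over the $k$-step walks with last edge $e$. ∎

Let $G_{1/2}$ keep each edge of $G$ independently with probability $1/2$. Let $\rho_e$ be the probability that $A$ receives $e$ when run on $G_{1/2}$. Given that $e$ is kept, the reciprocal of the number of kept edges has mean at most $2/m$. So $\rho_e\le C^q(1/n+1/m)$. Since $\sum_e\rho_e\le q$,
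$$
\sum_e\rho_e^2\le C^q(1/n+1/m).\tag{1}
$$

### 2.2 A product formula

For now, fix the coins of $A$, including the answers to its vertex queries. Query $i$ is then a set $S_i$ of vertex pairs determined by the earlier answers. Its answer is a uniform element of $S_i\cap E$, or $\bot$ if that set is empty. For a vertex query we take $S_i=\emptyset$.

A *transcript* is any sequence $\tau=(a_1,\dots,a_q)$ with $a_i\in(S_i\cap E)\cup\{\bot\}$. False answers $\bot$ are allowed. On a history that no graph can produce, let $A$ make empty queries and reject. Write $E(\tau)$ for the set of edges in $\tau$, and $\operatorname{acc}(\tau)\in\{0,1\}$ for the decision.

Given $\tau$, consider vectors $x\in[0,1]^q$ with $x_i=0$ whenever $a_i=\bot$. Let $\int dx$ denote integration over the other coordinates, and put
$$
y_e=\prod_{i:\ e\in S_i,\ a_i\ne e}x_i .
$$
On the subgraph with edge set $E'\subseteq E$, the transcript $\tau$ has probability
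$$
\mathbf 1[E(\tau)\subseteq E']\int\prod_{e\in E'}y_e\,dx.\tag{2}
$$
Indeed, coordinate $i$ contributes $1/|S_i\cap E'|$ if $a_i$ is an edge, and $\mathbf 1[S_i\cap E'=\emptyset]$ otherwise.

Put $g_e=y_e/2$ for $e\in E(\tau)$, and $g_e=(1+y_e)/2$ for other $e\in E$. By (2), $\tau$ has probability $\int\prod_{e\in E}g_e\,dx$ on $G_{1/2}$. These probabilities sum to $1$. Moreover, with $\rho_e$ computed for the fixed coins,
$$
\sum_{\tau:\,e\in E(\tau)}\int\prod_{e'\in E}g_{e'}\,dx=\rho_e,
\qquad
\sum_{\tau:\,e\notin E(\tau)}\int(1-g_e)\prod_{e'\ne e}g_{e'}\,dx=\rho_e.\tag{3}
$$
The first identity is the definition of $\rho_e$. In the second, the terms with $1$ sum to $1$, since they are the transcript probabilities on $G_{1/2}-e$. The terms with $g_e$ sum to $1-\rho_e$.

### 2.3 An unbiased estimator

Let $\eta=1/(80q)$. Give each edge an independent class $\xi_e$. It equals each $i\in[q]$ with probability $\eta$, equals $*$ with probability $4/5$, and equals $0$ otherwise. Let $E_i$ and $E_*$ be the corresponding sets of edges.

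A **trial** builds a transcript. At step $i$ it chooses one of the following modes.

- *New*, with probability $1/3$. Abort if $S_i\cap E_i=\emptyset$. Otherwise give the edges of $S_i\cap E_i$ fresh uniform priorities in $[0,1]$. Let $a_i$ be the edge of largest priority, $x_i$ its priority, and $w_i=3/\eta$.
- *Empty*, with probability $1/3$. Set $a_i=\bot$, $x_i=0$ and $w_i=3$.
- *Repeat $j$*, with probability $1/(3q)$ for each $j\in[q]$. Abort unless $j<i$, step $j$ was new, and $a_j\in S_i$. Set $a_i=a_j$, draw $x_i$ uniformly from $[0,1]$, and set $w_i=3q$.

The transcript determines the modes. For $e\notin E(\tau)$ define
$$
z_e=1-\frac54\Big(1-y_e-\eta\sum_{i\text{ new}:\ e\in S_i}(1-x_i)\Big).
$$
An aborted trial outputs $W=0$. Any other trial outputs
$$
W=\operatorname{acc}(\tau)\prod_{i=1}^qw_i\prod_{e\in E(\tau)}y_e\prod_{e\in E_*}z_e .
$$

**Lemma 6.** Let the trial also draw the coins of $A$, and put $F(\xi)=\mathbb E[W\mid\xi]$. Then
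$$
\mathbb EW=\Pr[A\text{ accepts }G],\qquad
\mathbb EW^2\le(480q)^q,\qquad
\operatorname{Var}F\le(Cq)^q\Big(\frac1n+\frac1m\Big).
$$

*Proof.* First fix the coins of $A$. A new step selects $a_i$ with priority $x_i$ with density $\mathbf 1[\xi_{a_i}=i]\,x_i^{|S_i\cap E_i|-1}$. Therefore
$$
F(\xi)=\sum_\tau\operatorname{acc}(\tau)\int\prod_{e\in E}f_e(\xi_e)\,dx,\tag{4}
$$
where the factors are as follows. If $e=a_i$ for a new step $i$, then $f_e=y_e\mathbf 1[\xi_e=i]/\eta$. If $e\notin E(\tau)$, then
$$
f_e=\begin{cases}
x_i&\text{if }\xi_e=i,\text{ step }i\text{ is new, and }e\in S_i,\\
z_e&\text{if }\xi_e=*,\\
1&\text{otherwise.}
\end{cases}
$$
For fixed $\tau$ and $x$, the factors are independent. Each has mean $y_e$, by the choice of $z_e$. So (2) proves the first assertion.

Let $e\notin E(\tau)$. Whenever $e\in S_i$, we have $1-x_i\le1-y_e$. Since $q\eta\le1$, it follows that
$$
0\le1-f_e\le\tfrac54(1-y_e).
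$$
In particular $|z_e|\le1$. Since $1-f_e$ has mean $1-y_e$, we also get $\operatorname{Var}f_e\le(1-y_e)^2/4$. Hence
$$
\|f_e-\mathbb Ef_e\|_2\le1-g_e,\qquad \|f_e\|_1\le\|f_e\|_2\le g_e .
$$
For $e\in E(\tau)$ we have instead
$$
\|f_e\|_1=2g_e,\qquad \|f_e-\mathbb Ef_e\|_2\le\|f_e\|_2=2\eta^{-1/2}g_e .
$$

Formula (4) with $|f_e|$ in place of $f_e$ gives $\mathbb E[|W|\mid\xi]$. Thus $\mathbb E|W|\le2^q\sum_\tau\int\prod_eg_e\,dx=2^q$. Since $|W|\le(240q)^q$, the second assertion follows.

Let $\mathbb E_e$ denote averaging over $\xi_e$. Passing from $F$ to $F-\mathbb E_eF$ replaces $f_e$ by $f_e-\mathbb Ef_e$ in (4). The triangle inequality, independence and (3) give
$$
\|F-\mathbb E_eF\|_2\le(2\eta^{-1/2})^q\cdot2\rho_e .
$$
By the triangle inequality again, this remains true after averaging over the coins of $A$. The Efron–Stein inequality states that $\operatorname{Var}F\le\sum_e\|F-\mathbb E_eF\|_2^2$. Together with (1), it proves the third assertion. ∎

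### 2.4 Proof of Theorem 1

If $n<T$, store the graph. Otherwise store the first $T$ edges, which settles the case $m\le T$. So assume $n,m\ge T$.

**Windows.** For each power of two $b$, *stage* $b$ uses the windows of stream positions
$$
I_i=((q+i-1)b,\ (q+i)b]\quad(i\in[q]),\qquad I_*=(2qb,\ m].
$$
Start this stage after position $qb$, and discard it on reaching position $40qb$. At most six stages are active at once. At the end, use the stage with $20qb\le m<40qb$. In this stage $|I_i|\ge2\eta m$ and $|I_*|\ge0.9m$.

**The estimator.** Draw $B=(B_1,\dots,B_q,B_*)$ with the multinomial law of the class sizes, independently of the stream order $\pi$. By Chebyshev's inequality, each $B_i$, for $i\in[q]\cup\{*\}$, is at most $|I_i|$, except with total probability $O(q^2/m)$.

Each trial independently takes $E_i$ to be a uniform $B_i$-subset of the edges in $I_i$. On the exceptional event the algorithm may fail. For the analysis, define the classes on that event as a uniform partition with the prescribed sizes. Since $\pi$ is uniform, each trial has exactly the law of Section 2.3.

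Given $(\pi,B)$, the trials are independent with common mean $\mathbb E[F(\xi)\mid\pi,B]$. This mean has variance at most $\operatorname{Var}F$. The average of $R$ trials is therefore unbiased, with variance at most
$$
(480q)^q/R+\operatorname{Var}F.
$$
Take $R=\lceil20(480q)^q/\delta^2\rceil$. If the constant in $T$ is large enough, the variance is at most $\delta^2/10$ and the exceptional event has probability at most $1/10$. Chebyshev's inequality gives the required accuracy.

**Running a trial before $B$ is known.** In a new step, condition on the earlier steps and on not aborting. By symmetry, $a_i$ is uniform among the edges of $S_i$ in window $I_i$, and is independent of $x_i$. The probability of aborting and the law of $x_i$ depend only on $b$, $B_i$, and the number of these edges. Later queries depend on $a_i$ but not on $x_i$.

So during the pass we count the edges of $S_i$ in $I_i$ and choose $a_i$ among them by reservoir sampling, aborting if there are none. We sample the remaining abort decision and $x_i$ after the pass.

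The value $z_e$ depends on $e$ only through the set $\{i:e\in S_i\}$. During $I_*$ we count the edges having each of the $2^q$ possible sets. After the pass we sample the corresponding counts for $E_*$, which are multivariate hypergeometric. We can then compute $W$.

A trial need not store the coins of $A$. It stores the history of queries and answers, and draws the next query or the decision from its conditional law. Each trial thus uses $O(q^2+2^q)$ words, for a total of $O(T)$. ∎

### 2.5 Proof of Corollary 2

Run the tester on a uniformly random relabeling of $G$, generated as needed. A label that has not yet been assigned denotes a uniform undiscovered vertex. Obtain it by a vertex query, and accept outright if the result was already discovered.

In the adjacency-list model, also order each list uniformly at random. When a vertex is first queried, read its whole list with $d$ neighbor queries.

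This gives an exploration algorithm with $q'\le2q$ queries in (a), and $q'\le(d+1)q$ queries in (b). It accepts outright with probability at most $2q'^2/n$. If $n\le200q'^2$, store the graph. Otherwise apply Theorem 1 with $\delta=0.1$ and compare the estimate with $1/2$.

To preserve one-sided error in (a), draw each trial's random vertices before the pass, sharing them among the stages. Record which of them are isolated. Call a transcript *genuine* if all its answers $\bot$ are true. We can check this, since a neighbor query with $X=\emptyset$ truly returns $\bot$ only at an isolated sampled vertex. Reject exactly when some trial produces a genuine rejecting transcript.

Genuine transcripts have positive probability on $G$, so graphs with the property are never rejected. For a far graph, replace $\operatorname{acc}(\tau)$ in the analysis by the indicator that $\tau$ is genuine and rejecting. The estimator then has mean at least $0.65$. It is therefore positive with probability at least $2/3$, and in that case we reject. ∎

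## 3. The lower bound

Suppose the algorithm uses $s$ bits, where $1\le s\le n^{1/4}$. Let $f\in\{0,1\}$ be its output. Its transitions may depend on the position in the stream.

### 3.1 Reduction to a correlation bound

Let $N=\lfloor n/2\rfloor$. A *scheme* is a disjoint union of directed paths and directed cycles, with at most $N$ vertices, in which some edges are declared *free*. It generates a stream as follows.

1. Give the vertices distinct uniformly random labels $\lambda(v)\in[N]$.
2. Give each edge an independent uniform arrival time in $[0,1]$.
3. Give each end of each free edge an independent uniform sign in $\{\pm1\}$. All other ends get $+1$.
4. Present an edge $uv$ with signs $\alpha,\alpha'$ as $\{(\lambda(u),\alpha),(\lambda(v),\alpha')\}$. Here $[N]\times\{\pm1\}$ is embedded in $[n]$ by a uniformly random injection.

The presented graph is the scheme, cut at each degree-two vertex whose two signs differ, and padded with isolated vertices. It is uniformly labeled and arrives in uniformly random order.

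A *pattern* is a disjoint union of directed paths, with no isolated vertices and with between one and ten edges, numbered $1,2,\dots$. There are finitely many patterns up to isomorphism. The *pool* consists of $K=\lfloor cn\rfloor$ disjoint copies of each pattern, with all edges free. The absolute constant $c>0$ is chosen so that the pool has at most $n/40$ vertices.

**Proposition 7.** Consider a scheme with at most $n/20$ vertices that is the disjoint union of the pool, a graph with no free edges, and a *target* $H$. Suppose $H$ has $h\in[\ell,2\ell]$ edges, all free, and no cycle shorter than $\ell$. For each edge $e$ of $H$, let $\chi_e$ be the product of a nonempty subset of its two signs. Then
$$
\Big|\mathbb E\Big[f\prod_{e\in H}\chi_e\Big]\Big|
\le C^\ell\Big(\frac{s}{\ell!\,n\log n}+n^{-1.1}\Big).
$$

*Proof of Theorem 3 from Proposition 7.* Add $L$ disjoint *objects* to the pool. Each object has $2\ell$ non-free edges. It is either one path, or an $\ell$-cycle together with an $\ell$-edge path. Even if cut into single edges, the objects use at most $n/50$ vertices.

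The two cases of the theorem arise when all objects have the first form or all have the second. Changing objects one at a time, we find an object whose change alters the acceptance probability by some $\Delta$ with $|\Delta|\ge1/(3L)\ge1/n$. Fix the forms of the other objects accordingly.

Name the edges of this object $e_{i,a}$, for $i\in[\ell]$ and $a\in\mathbb Z_2$. Call $i$ the *column* of $e_{i,a}$. A *junction* identifies the head of one edge with the tail of another. For $y\in\mathbb Z_2^{\ell-1}$, let $J(y)$ consist of the junctions
$$
e_{i,a}\to e_{i+1,a+y_i}\quad(i<\ell,\ a\in\mathbb Z_2),\qquad e_{\ell,0}\to e_{1,0}.
$$
These form a cycle and a path if the Hamming weight $|y|$ is even, and one path if it is odd.

For $J\subseteq J(y)$, let $p(J)$ be the acceptance probability when the object's edges are glued along $J$ only. Put
$$
\widehat p(J)=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}p(J').
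$$
By Möbius inversion,
$$
\pm\Delta=2^{2-\ell}\sum_y(-1)^{|y|}\sum_{J\subseteq J(y)}\widehat p(J).
$$
If $J$ has no junction from column $i$ to column $i+1$ for some $i<\ell$, its terms cancel under flipping $y_i$. Every remaining $J$ touches an edge in each column. So some $J$ touching at least $\ell$ edges satisfies $|\Delta|\le4^\ell|\widehat p(J)|$.

Let $H$ consist of the edges touched by this $J$, glued along $J$ and declared free. Let $\chi_e$ be the product of the signs at those ends of $e$ that lie in junctions. The junctions whose two signs agree form a uniform subset $J'\subseteq J$, and $\prod_e\chi_e=(-1)^{|J\setminus J'|}$. Hence
$$
\widehat p(J)=2^{|J|}\,\mathbb E\Big[f\prod_e\chi_e\Big].
$$
Proposition 7 now gives
$$
\frac1n\le(16C)^\ell\Big(\frac{s}{\ell!\,n\log n}+n^{-1.1}\Big).
$$
If the constant in the hypothesis $n\ge C^\ell$ is large enough, the second term contributes at most $1/(2n)$. The theorem follows from $\ell!\ge(\ell/e)^\ell$. ∎

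It remains to prove Proposition 7. Fix the algorithm's coins and the embedding into $[n]$.

### 3.2 Biases

Call the collection of all labels and arrival times the *board*. Let $M(t)$ be the memory state just before time $t$. For a free edge $e$ arriving at time $t$, a nonempty product $\chi_e$ of its signs, and a time $t'>t$, define the *bias*
$$
c(\chi_e,t')=\mathbb E[\chi_e\mid\text{board},M(t),M(t')].
$$
It is determined by the two states, the stream position of $e$, and the labels and free or non-free status of the edges arriving in $[t,t')$. In particular, it depends only on what happens before $t'$.

**Lemma 8.** Fix the board, times $u<t'$, and all signs arriving up to time $u$. For any set of free edges arriving in $(u,t')$, with one product $\chi_e$ for each,
$$
\sum_e\mathbb E\,c(\chi_e,t')^2\le2s.
$$

*Proof.* Let $X_e$ be the pair of signs of $e$, and let $X_{<e}$ denote all earlier signs. Earlier signs affect the later computation only through the state just before $e$. Thus $c(\chi_e,t')=\mathbb E[\chi_e\mid X_{<e},M(t')]$.

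The sign $\chi_e$ is uniform given $X_{<e}$. Pinsker's inequality therefore gives
$$
\mathbb E\,c(\chi_e,t')^2\le2I(X_e;M(t')\mid X_{<e}).
$$
By the chain rule, these mutual informations sum to at most the entropy of $M(t')$, which is at most $s$. ∎

Until Section 3.4, condition on the relative order $e_1,\dots,e_h$ of the target edges. Their times $t_1<\dots<t_h$ are uniform order statistics. Put $t_0=0$, $t_{h+1}=1$, and
$$
c_j=c(\chi_{e_j},t_{j+1}).
$$
Given the board, fixing $M(t_1),\dots,M(t_{h+1})$ imposes a separate condition on the signs in each interval $[t_j,t_{j+1})$. These groups of signs therefore remain independent. Since $M(1)$ determines $f$,
$$
\Big|\mathbb E\Big[f\prod_j\chi_{e_j}\Big]\Big|
=\Big|\mathbb E\Big[f\prod_jc_j\Big]\Big|
\le\mathbb E\prod_j|c_j|.\tag{5}
$$
Each $|c_j|$ is at most $1$, so we may drop factors on the right.

Call $e_j$ a *seed* if it shares no vertex of the scheme with an earlier target edge. Put
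$$
\beta=2sh(1+\ln(K+1))/K=O(sh\log n/n).
$$

**Lemma 9.** If $D$ is a set of indices of seeds, no two consecutive, then $\mathbb E\prod_{j\in D}c_j^2\le\beta^{|D|}$.

*Proof.* Call the $K$ pool copies of the one-edge pattern *singles*. Condition on the times $t_i$ for $i\notin D$. Also condition on which singles arrive in each of the disjoint intervals $(t_{j-1},t_{j+1})$, for $j\in D$. Let $k_j$ be one plus the number of singles in this interval.

Take the largest $j\in D$. No other edge arriving before $t_{j+1}$ shares a vertex with $e_j$. So in the stream before $t_{j+1}$, the edge $e_j$ is exchangeable with the singles in its interval. These exchanges do not affect $c_i$ for smaller $i\in D$, because $c_i$ is determined before time $t_{i+1}\le t_{j-1}$.

We may therefore replace $c_j^2$ by the average of the corresponding squared biases of these $k_j$ edges. By Lemma 8, that average has mean at most $2s/k_j$, given the board and the signs up to $t_{j-1}$. Repeating for the other indices and then removing the conditioning gives
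$$
\mathbb E\prod_{j\in D}c_j^2\le(2s)^{|D|}\,\mathbb E\prod_{j\in D}k_j^{-1}.
$$

The numbers of singles in the $h+1$ gaps $(t_{i-1},t_i)$ form a uniform weak composition of $K$. Any prescribed values for $k\le h$ of these numbers have probability at most
$$
\binom{K+h-k}{h-k}\Big/\binom{K+h}{h}\le(h/K)^k.
$$
Also, $k_j$ is at least one plus the number of singles in $(t_{j-1},t_j)$. Summing over the possible values gives
$$
\mathbb E\prod_{j\in D}k_j^{-1}\le\Big(\frac hK\sum_{a=0}^K\frac1{a+1}\Big)^{|D|}.
$$
This proves the lemma. ∎

For $j\le10$, the edges $e_1,\dots,e_j$ form a pattern, since $\ell\ge11$. The *$j$-candidates* are this prefix of the target, together with the pool copies of the same pattern whose edges all arrive before $t_{j+1}$ and in their numbered order. Let $R_j$ be the number of $j$-candidates.

Condition on $t_{j+1},\dots,t_h$ and on which pool copies are candidates. The time vectors of the candidates are then independent, each distributed as $j$ uniform order statistics in $(0,t_{j+1})$. Consequently:

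> **Symmetry.** Permuting the times, labels and signs among the $j$-candidates preserves their joint law with the remaining data. It does not change the stream before $t_{j+1}$.

**Lemma 10.** For $j\le10$, we have $\mathbb E[1/R_j]\le h^j/K$ and $\mathbb Ec_j^2\le2sh^j/K$.

*Proof.* Given $t_{j+1}=t$, the variable $R_j-1$ is binomial with parameters $K$ and $t^j/j!$. Hence $\mathbb E[1/R_j\mid t]\le j!/(Kt^j)$.

The density of $t_{j+1}$ is $h\binom{h-1}{j}t^j(1-t)^{h-j-1}$, so $\mathbb E\,t_{j+1}^{-j}=\binom hj$. This proves the first bound.

By symmetry, $c_j^2$ may be replaced by the average, over the candidates, of the squared bias of the $j$-th edge at time $t_{j+1}$. Lemma 8 then gives $\mathbb Ec_j^2\le2s\,\mathbb E[1/R_j]$. ∎

### 3.3 Orders with few seeds

The next lemma supplies the factor $\log n$. Informally, following a path requires remembering the label of its current endpoint.

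**Lemma 11.** If the order has at most four seeds, then
$$
\mathbb E\prod_j|c_j|=O\Big(\frac{h^{10}s}{n\log n}\Big).
$$

*Proof.* **Step 1: three edges suffice.** Call an endpoint of $e_j$ *old* if it belongs to an earlier target edge. Among the first ten edges:

- at most four are seeds;
- at most three have two old endpoints, since each such edge merges two components;
- at most two have exactly one old endpoint and have that endpoint on $e_1$.

Thus some $e_r$ with $r\le10$ has exactly one old endpoint $w$, and $w$ is not on $e_1$. Necessarily $r\ge3$.

Put $\theta=n^{-1/20}$ and $P=\Pr[|c_1|\ge\theta,\ |c_r|\ge\theta]$. By Cauchy–Schwarz and Lemma 10,
$$
\mathbb E|c_1c_2c_r|
\le P+\theta\,\mathbb E\big(|c_2c_r|+|c_1c_2|\big)
\le P+4\theta sh^{10}/K.
$$
The last term is small enough. It remains to bound $P$.

**Step 2: symmetrize.** Number the $(r-1)$-candidates $1,\dots,R$, where $R=R_{r-1}$ and candidate $1$ is the target prefix. Let $w_i$ be the copy of $w$ in candidate $i$. Let $\omega_i$ indicate that the analogue of $c_1$ for candidate $i$ has absolute value at least $\theta$.

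The variable $\omega_i$ is determined strictly before the second edge of candidate $i$ arrives. Since $w_i$ is not on the first edge, $\omega_i$ is determined before the label $\lambda(w_i)$ first appears.

Let $\Lambda$ consist of the labels $\lambda(w_1),\dots,\lambda(w_R)$ and all unused labels. The number $U$ of unused labels is at least $0.4n$, while $R\le n/20$.

For a memory state $\mu$ and a label $v\in\Lambda$, consider the following experiment. Start the algorithm in state $\mu$ at time $t_r$, and run it on the edges of $[t_r,t_{r+1})$, with $e_r$ showing $v$ in place of $\lambda(w)$. Let $\gamma(\mu,v)$ be the probability, over the signs in this interval, that the resulting bias of $\chi_{e_r}$ has absolute value at least $\theta$. Put
$$
\Gamma(\mu)=\sum_{v\in\Lambda}\gamma(\mu,v),\qquad M=M(t_r).
$$
Apart from the end $w$ of $e_r$, no vertex of a candidate occurs in this interval. Thus $M$, $\Lambda$ and the function $\gamma$ are unchanged when the candidates are permuted. Symmetry gives
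$$
P=\mathbb E\Big[\frac1R\sum_i\omega_i\gamma(M,\lambda(w_i))\Big],
\qquad
\mathbb E[\omega_1\Gamma(M)]=\mathbb E\Big[\frac{\Gamma(M)}R\sum_i\omega_i\Big].\tag{6}
$$

**Step 3: exponential moments.** Condition on all times, all signs before $t_r$, and all labels except $\lambda(w_1),\dots,\lambda(w_R)$. This fixes $R$, $\Lambda$ and $\gamma$.

Reveal the labels $\lambda(w_i)$ in order of first appearance. Each is uniform on a subset of $\Lambda$ of size at least $U$, and $\omega_i$ is known before it is revealed. For $\kappa>0$ and $z\in[0,1]$, we have $e^{\kappa z}\le1+e^\kappa z$. So for each fixed state $\mu$, the variable
$$
Z_\mu=\exp\Big(\kappa\sum_i\omega_i\gamma(\mu,\lambda(w_i))
-\frac{e^\kappa\Gamma(\mu)}U\sum_i\omega_i\Big)
$$
has mean at most $1$. By Jensen's inequality,
$$
\mathbb E\ln Z_M\le\ln\sum_\mu\mathbb EZ_\mu\le s.
$$
Divide by $R$, remove the conditioning, and apply (6) and Lemma 10. This gives
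$$
\kappa P\le\frac{sh^{10}}K+e^\kappa\,\frac{\mathbb E[\omega_1\Gamma(M)]}U.\tag{7}
$$

Now repeat the exponential-moment bound with $\kappa=1$ and every $\omega_i$ replaced by $1$. Since $eR/U\le1/2$, Markov's inequality and a union bound show that, except with probability $2^se^{-\sqrt n}$,
$$
\sum_i\gamma(\mu,\lambda(w_i))\le\Gamma(\mu)/2+\sqrt n\qquad\text{for every }\mu.
$$
On this event,
$$
\Gamma(M)\le2\sum_{v\text{ unused}}\gamma(M,v)+2\sqrt n.
$$
We always have $\Gamma(M)\le|\Lambda|\le2U$. So for a uniform unused label $v^*$,
$$
\frac{\mathbb E[\omega_1\Gamma(M)]}U
\le2\,\mathbb E[\omega_1\gamma(M,v^*)]+\frac{2\sqrt n}U\,\mathbb E\omega_1+2^{s+1}e^{-\sqrt n}.\tag{8}
$$

**Step 4: detach the edge.** Consider the target obtained by detaching $e_r$ from $w$ and giving it a new endpoint. For this target, the probability that $|c_1|\ge\theta$ and $|c_r|\ge\theta$ is exactly $\mathbb E[\omega_1\gamma(M,v^*)]$. Its edges $e_1$ and $e_r$ are seeds with non-consecutive indices.

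The proof of Lemma 9 applies unchanged to this scheme. With Markov's inequality it gives
$$
\mathbb E[\omega_1\gamma(M,v^*)]\le\theta^{-4}\beta^2,\qquad \mathbb E\omega_1\le\theta^{-2}\beta.
$$
Take $\kappa=(\ln n)/10$. By (8), the last term of (7) is
$$
O\big(n^{0.3}\beta^2+n^{-0.3}\beta+n^{0.1}2^se^{-\sqrt n}\big)=O(h^2s/n),
$$
because $1\le s\le n^{1/4}$. Thus (7) gives $P=O(h^{10}s/(n\log n))$. ∎

### 3.4 Proof of Proposition 7

If the order has at least five seeds, apply Lemma 9 to the first, third and fifth. By Cauchy–Schwarz, the right side of (5) is at most
$$
\beta^{3/2}=O(h^{3/2}n^{-1.1}).
$$

At most $h^416^h$ orders have at most four seeds. Indeed, there are at most $2^h$ choices of the seed positions and at most $h$ choices for each seed. Every other edge touches one of at most four existing paths, which leaves at most eight choices for it.

The order is uniform among $h!$ possibilities. Averaging (5) and applying Lemma 11,
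$$
\Big|\mathbb E\Big[f\prod_e\chi_e\Big]\Big|
=O\Big(\frac{h^{14}16^h}{h!}\cdot\frac{s}{n\log n}+h^{3/2}n^{-1.1}\Big).
$$
Since $\ell\le h\le2\ell$, this proves Proposition 7, and with it Theorem 3. ∎

### 3.5 Proof of Corollary 4

For fixed $\ell$ and large $n$, Theorem 3 gives a lower bound of $(\ell/C)^\ell$ words, and $L\ge n/(400\ell)$.

(a) Sample a vertex, take up to $\ell$ non-backtracking steps, and accept if the walk returns to its start. This uses $q=\ell+1$ queries. In the two cases of Theorem 3, the acceptance probabilities are $0$ and at least $1/400$. An estimate to within $10^{-3}$ distinguishes them.

(b) Take the property of having no $\ell$-cycle, with $d=2$ and $\varepsilon=1/(1000\ell)$. An $\varepsilon$-far graph has more than $n/500$ vertices on $\ell$-cycles. Walking from constantly many random vertices is therefore a one-sided tester with $O(\ell)$ queries. The second case of Theorem 3 is $\varepsilon$-far, because $L>2\varepsilon n$. Choose $\ell=\Theta(q)$.

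(c) Let $\ell$ be the largest odd integer at most $1/(1000\varepsilon)$, so that $L>2\varepsilon n$. Graphs in the first case are cycle-free and bipartite. Graphs in the second case are $\varepsilon$-far from both properties. The two cases have $n-m$ and $n-m+L$ components respectively, so an estimate to within $\varepsilon n$ also distinguishes them. ∎
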